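# ON THE COHOMOLOGY OF $SL_2(\mathbb Z[1/N])$

Claude

*Autonomous unpublished manuscript*

## §0. INTRODUCTION

Let $N$ be a square-free integer with $s\ge 2$ prime factors, and put $\Gamma_N=SL_2(\mathbb Z[1/N])$. Adem and Naffah [AN] found the integral cohomology of $SL_2(\mathbb Z[1/p])$ and left that of $\Gamma_N$ as an open problem. This note determines

* the entire integral cohomology of $\Gamma_{pq}$, for distinct primes $p,q>3$ (Theorem 5.5);
* the group $H_2(\Gamma_N,\mathbb Z)$, for every $N$ (Theorem 3.3);
* the $\ell$-primary cohomology of $\Gamma_N$ in all degrees, for every $N$ and every prime $\ell>3$ that divides at most one of the numbers $p^2-1$ with $p\mid N$ (Theorem 4.2).

In particular, torsion occurs only at primes dividing $6\prod_{p\mid N}(p^2-1)$. For $s\geq 3$ this falls short of a complete answer. The closing remarks say what is missing and describe earlier work.

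The action on a product of trees reduces the problem to a complex built from the groups $H^1(\Gamma_0(d))$, $d\mid N$. We study this complex by moving primes, one at a time, into the discriminant of a quaternion algebra. This yields a version of Ihara's lemma for any number of primes (Theorem 2.4), and a recursion for the torsion that survives it.

## §1. CUBES AND DEGENERACY MAPS

By a *system* we mean abelian groups $V(M)$, indexed by square-free levels $M$, with maps $\alpha_r,\beta_r:V(M)\to V(Mr)$ for primes $r\nmid M$. Maps belonging to different primes must commute.

Let $S$ be a finite set of primes not dividing $M$. The maps $(x,y)\mapsto\alpha_rx-\beta_ry$, for $r\in S$, form a cube whose total complex lies in degrees $0,\dots,|S|$. We write $H^i_S(V,M)$ for its cohomology, and omit $M$ when it is $1$ or understood. A short exact sequence of systems gives a long exact sequence. There is also an exact sequence

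$$H^{i-1}_S(V,Mr)\to H^i_{S\cup r}(V,M)\to H^i_S(V,M)^2\to H^i_S(V,Mr).\tag{1.1}$$

The basic example is $U(M)=\operatorname{Hom}(\Gamma_0(M),\mathbb Q/\mathbb Z)$, with $\alpha_r,\beta_r$ induced by $z\mapsto z$ and $z\mapsto rz$. It contains $J(M)=H^1(X_0(M),\mathbb Q/\mathbb Z)$, the group of characters that kill the elliptic and parabolic elements. As $H^1$ of the moduli stack, $U(M)$ carries actions of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and of the Hecke operators. Put $\eta_r=T_r-r-1$.

Let $S$ be the set of primes dividing $N$. The group $\Gamma_N$ acts on the product of the trees $\mathcal T_p$, $p\in S$, with a cube as fundamental domain. The stabilizers of the faces are conjugates of the groups $\Gamma_0(d)$, $d\mid N$.

In the resulting spectral sequence, the bottom row is the cochain complex of the cube. The rows above the first vanish once $6$ is inverted, and $H^2(SL_2(\mathbb Z),\mathbb Q/\mathbb Z)=0$. Hence

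$$H^{i+1}(\Gamma_N,\mathbb Q/\mathbb Z)\cong H^i_S(U)\tag{1.2}$$

for $i=1$, and for all $i\ge0$ after inverting $6$. The left side modulo its divisible part is the torsion of $H^{i+2}(\Gamma_N,\mathbb Z)$.

Fix a prime $\ell>3$ and put $\Lambda=\mathbb Q_\ell/\mathbb Z_\ell$. A prime $r$ is *banal* if $r\not\equiv\pm1 \pmod \ell$. There are infinitely many banal primes, and $\ell$ is one of them.

**Lemma 1.3**

Suppose that $|S|\geq2$ and that every prime of $S$, except perhaps $p$, is banal. Then the $\ell$-part of $H^i_S(U/J)$ is $\Lambda\oplus\mathbb Z_\ell/(p+1)$ for $i=1$, and zero otherwise.

**Proof:** Evaluation at the cusps gives $0\to (U/J)_\ell\to\Lambda^{\rm cusps}\to\Lambda\to0$. The complex of the middle system is $\Lambda$ tensored with complexes $\mathbb Z^2\to\mathbb Z^2$ of determinant $\pm(r^2-1)$, one for each $r\in S$. It is therefore acyclic. On the last system $\alpha_r=\beta_r=r+1$, so its cohomology is $\Lambda\oplus\mathbb Z_\ell/(p+1)$, in degree $0$. ∎

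The same calculation applies over $\mathbb Q$. By Atkin–Lehner theory, the system $H^1(X_0(M),\mathbb Q)$ contributes only the new part at level $N$, in degree $s$. Write $g=\dim S_2(\Gamma_0(N))^{\rm new}$. We recover the known ranks (see [Mo]):

$$\operatorname{rank}H^k(\Gamma_N,\mathbb Z)=\begin{cases}1&\text{if }k=0,2;\\ 2g&\text{if }k=s+1;\\0&\text{otherwise.}\end{cases}\tag{1.4}$$

## §2. IHARA'S LEMMA FOR SEVERAL PRIMES

We keep $\ell>3$. Let $\delta M$ be square-free with $\ell\nmid\delta$. Consider an Eichler order of level $M$ in the rational quaternion algebra of discriminant $\delta$.

If the algebra is indefinite, let $V_\delta(M)$ be $H^1(-,\Lambda)$ of the associated complete curve over $\overline{\mathbb Q}$. Thus $V_1=J_\ell$.

If the algebra is definite, consider $\mathbb Z_\ell$-valued functions on the set of ideal classes. Let $V_\delta(M)$ be the quotient by the constants, tensored with $\Lambda$. Let $V^0_\delta(M)$ be the functions of total mass zero, tensored with $\Lambda$. Eichler's mass formula gives

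$$0\to\mathbb Z_\ell/\mu\to V^0_\delta(M)\to V_\delta(M)\to0,\qquad \mu=\prod_{r\mid\delta}(r-1)\prod_{r\mid M}(r+1).\tag{2.1}$$

On the kernel, $\alpha_r=\beta_r=r+1$.

For $\delta$ definite and $r\nmid\delta M$, the classes of level $Mr$ are the edges of a bipartite graph on two copies of the classes of level $M$. This graph is connected by strong approximation. We obtain exact sequences of systems, which define $Q$ and $P$:

$$0\to V_\delta(M)^2\to V_\delta(Mr)\to Q(M)\to0,\qquad 0\to P(M)\to V^0_\delta(Mr)\to V^0_\delta(M)^2\to0.\tag{2.2}$$

The second uses the trace maps, and on the underlying lattices it is dual to the first.

We need two standard descriptions of semistable reduction; see [DR], [Bu], [BC], [R2, §§3–4] and [Y, Appendix A]. Here $r\nmid\ell\delta M$, and $\varphi$ is a geometric Frobenius at $r$.

**(CD)** If $\delta$ is definite, there is an exact sequence $0\to Q(M)\to V_{\delta r}(M)\to P(M)\to0$. We have $\varphi^2=1$ on $Q$ and $\varphi^2=r^2$ on $P$.

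**(DR)** If $\delta$ is indefinite, there is a filtration $W_0\subset W_1\subset V_\delta(Mr)$ with successive quotients
$$V_{\delta r}(M),\qquad V_\delta(M)^2,\qquad V^0_{\delta r}(M).$$
We have $\varphi^2=1$ on the first and $\varphi^2=r^2$ on the last. The element $\alpha_rx-\beta_ry$ lies in $W_1$, and its image in $W_1/W_0$ is $(x-\varphi y,\ \varphi x-y)$.

Both descriptions respect the Hecke operators and degeneracy maps at the other primes. Elliptic points cause no difficulty. Add full level structure at a large banal prime $u$, and take invariants under $GL_2(\mathbb F_u)$, whose order is prime to $\ell$.

Let $\omega$ be the cyclotomic character modulo $\ell$. The next fact is essentially due to Ribet (see [Y]).

**Lemma 2.3**

Let $f$ be a newform of weight $2$ on $\Gamma_0(M)$, with $M$ square-free. Suppose that its mod $\ell$ representation is reducible. Then the semisimplification is $1\oplus\omega$, and some prime factor of $M$ is not banal.

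**Proof:** The form is ordinary at $\ell$, since otherwise the representation would be irreducible by Fontaine's theorem. Inertia away from $\ell$ is unipotent, so the two characters are $1$ and $\omega$.

Ribet's lattice lemma gives a non-split extension with submodule $1$ and quotient $\omega$. By ordinarity it splits at $\ell$. By Herbrand's theorem for $B_2$, it must ramify at some $r\mid M$ with $r\ne\ell$. A ramified class in $H^1(\mathbb Q_r,\omega^{-1})$ exists only if $r^2\equiv1\pmod\ell$. ∎

Each of our modules splits as $V^e\oplus V^n$. The *Eisenstein part* $V^e$ is the part on which almost all $\eta_r$ are locally nilpotent. In the indefinite case the Galois constituents of $V^e$ are $1$ and $\omega^{-1}$. Those of $V^n$, taken over $\overline{\mathbb F}_\ell$, are odd, irreducible and two-dimensional. By the lemma and the Jacquet–Langlands correspondence, $V^e_\delta(M)=0$ when all primes dividing $\delta M$ are banal.

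**Theorem 2.4**

For all $\delta$, $M$ and $S$ as above, $H^i_S(V^n_\delta,M)=0$ when $i<|S|$.

**Proof:** Take non-Eisenstein parts throughout, so that $V^0=V$. Let $D_k$ and $I_k$ be the assertion for $|S|=k$ in the definite and indefinite cases respectively. Then $D_1$ follows from (2.2).

*$D_k$ implies $I_k$.* Let $\delta$ be indefinite, and suppose that $O=H^i_S(V_\delta,M)$ is nonzero for some $i<k$. Choose a new prime $t$ whose Frobenius $\varphi$ acts on the finite Galois module $O[\ell]$ as a complex conjugation $c$. Apply (DR) at $t$.

By $D_k$, both $H^{i-1}_S(V_{\delta t},M)$ and $H^i_S(V_{\delta t},M)$ vanish. Hence $H^i_S(W_1)$ injects both into $H^i_S(V_\delta,Mt)$ and into $O^2$. For $\xi\in O$ it follows that

$$\alpha_t\xi=\beta_t\xi\iff\varphi\xi=\xi .$$

The condition on the left is Galois invariant. So the $c$-invariants of $O[\ell]$ form a Galois submodule. This submodule is nonzero, since $c$ has both eigenvalues $\pm1$ on every constituent. For the same reason $c$ cannot act trivially on it, a contradiction.

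*$D_k$ and $I_k$ imply $D_{k+1}$.* A set of $k+1\geq2$ primes can be written $S\cup r$ with $r\ne\ell$. By (2.2), $H^{j+1}_{S\cup r}(V_\delta)=H^j_S(Q)$. By (2.2) and $D_k$, $H^j_S(P)=0$ for $j<k$. Now (CD) gives an exact sequence $H^{j-1}_S(P)\to H^j_S(Q)\to H^j_S(V_{\delta r})$. Its ends vanish for $j<k$. ∎

## §3. THE SCHUR MULTIPLIER

Let $p>3$ be prime, and let $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We use three kinds of characters of $\Gamma_0(p)$:

* multiples of the character $\psi$ of $SL_2(\mathbb Z/12)$ with $\psi(\tau)=1/12$;
* elements of $C_p=\operatorname{Hom}(\mathbb F_p^\times,\mathbb Q/\mathbb Z)$, applied to the lower right entry;
* the characters $t\Phi_p$ with $t\in\mathbb Q/\mathbb Z$, where $\Phi_p:\Gamma_0(p)\to\mathbb Z$ is the period homomorphism of $\frac1{2\pi i}\log(\Delta(pz)/\Delta(z))$.

Let $E_p\subset U(p)$ be the subgroup they generate, and let $\lambda_p\in C_p$ be the element of order $2$. The group $E_p$ is killed by $\eta_r$ for all $r\nmid6p$.

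**Lemma 3.1**

(i) All relations among the generators of $E_p$ are multiples of $\frac1{24}\Phi_p=\lambda_p+\frac{p-1}2\psi$.

(ii) $U(p)=E_p+J(p)$.

(iii) An element of $U(p)$ killed by almost all $\eta_r$ lies in $E_p$.

**Proof:** (i) The stated relation is the classical transformation law of Dedekind's quotient $\eta(pz)/\eta(z)$. Evaluation at $\tau$ shows that $C_p\cap\langle\psi\rangle=0$.

Suppose that $\frac1k\Phi_p\in C_p+\langle\psi\rangle$. Then $(\Delta(pz)/\Delta(z))^{1/k}$ is modular for a congruence subgroup, so its Fourier coefficients have bounded denominators. By Gauss's lemma they are integers. The second coefficient is $24/k$, so $k\mid24$.

(ii) Put $\nu=\gcd(p-1,12)$ and $n=(p-1)/\nu$. The group $U(p)/J(p)$ is dual to $\mathbb Z\tau\oplus G$, where $G$ is the torsion of $H_1(\Gamma_0(p))$. By [AN, Theorem 2.4], $|G|=\nu^2/2$.

The group $G$ embeds in $\mathbb F_p^\times\times\mathbb Z/12$. Indeed, when $p\equiv1\pmod4$, the two elliptic points of order $2$ give elements with the same value of $\psi$ and with lower right entries $\pm\sqrt{-1}$. Their images generate a group of order $8$. When $p\equiv 1\pmod 3$, the elliptic points of order $3$ likewise give a group of order $9$. Finally, $\psi(-1)\neq0$.

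Since $\Phi_p(\tau)=p-1$, the map $\mathbb Q/\mathbb Z\oplus C_p\oplus\langle\psi\rangle\to U(p)/J(p)$ is onto. Its kernel has order $12(p-1)^2/|G|=24n^2$.

(iii) By (i) and this count, $|E_p\cap J(p)|=n^2$. Mazur proved that the Eisenstein ideal has index $n$ and is locally generated by $\eta_r$ for infinitely many $r$. Consequently the common kernel of almost all $\eta_r$ on $J(p)$ has order $n^2$ [Ma, II.9.7, 14.1, 16.3, 16.6]. This kernel is therefore $E_p\cap J(p)$. Now use (ii). ∎

**Proposition 3.2**

Let $3<p<q$ be primes. Suppose that $x_1,x_2\in U(p)$ and $y_1,y_2\in U(q)$ satisfy
$$\alpha_qx_1-\beta_qx_2=\alpha_py_1-\beta_py_2.$$
Then $x_1\in E_p$.

**Proof:** Let $\ell$ be any prime, and let $W$ be the group of $\ell$-primary solutions. It is a Hecke and Galois module. If $\ell>3$, then $W$ is Eisenstein by Theorem 2.4, because $U(1)_\ell=0$ and $U/J$ is Eisenstein.

If $\ell\in\{p,q\}$, then $\ell\nmid p-1$. So $J(p)$ has no Eisenstein $\ell$-part, and Lemma 3.1(ii) finishes the proof. Assume from now on that $\ell\nmid pq$.

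The classes $t\Phi_p$ and $\psi$ are Kummer classes, of a modular unit and of the Hodge bundle. The classes in $C_p$ come from the covering of level $\Gamma_1(p)$. All of these objects are defined over $\mathbb Q$. Hence the Tate twist $U(p)(1)$ is a quotient of the Galois module
$$\mathbb Q/\mathbb Z\oplus\mathbb Z/12\oplus C_p(1)\oplus J_0(p)_{\rm tors},$$
and similarly for $q$. It follows that $W[\ell^k](1)$ is finite flat at $\ell$ and unramified outside $pq\ell$. It also satisfies the Eichler–Shimura relation $F_r^2-T_rF_r+r=0$ for $r\nmid6pq\ell$, where $F_r$ is the arithmetic Frobenius.

We claim that $W$ is unramified at $p$. An element $\sigma$ of inertia at $p$ fixes the $y_i$ and $E_p$. So the elements $x_i'=(\sigma-1)x_i$ lie in the toric part of $J(p)$, and $\alpha_qx_1'=\beta_qx_2'$. By [R1], such elements belong to the Shimura subgroup. That subgroup injects into the component group at $p$ [Ma, II.11.9], so it meets the toric part trivially. Thus $x_i'=0$. The same argument applies at $q$.

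So $W[\ell^k](1)$ extends to a finite flat group scheme over $\mathbb Z$. Its constituents have order $\ell$. For $\ell>3$ this holds because $W$ is Eisenstein. For $\ell=2,3$ it holds because no odd irreducible two-dimensional mod $\ell$ representation is unramified outside $\ell$ ([T], [S2]).

Such a group scheme has a multiplicative subgroup, dual to a constant group, with constant quotient (compare [Sc]). Indeed, the constituents are $\mathbb Z/\ell$ and $\mu_\ell$ by Oort–Tate. An extension with subgroup $\mathbb Z/\ell$ and quotient $\mu_\ell$ splits over $\mathbb Z_\ell$, hence globally by the theorems of Herbrand and Minkowski. Finally, étale groups over $\mathbb Z$ are constant.

Therefore $(F_r-1)(F_r-r)=0$. The Eichler–Shimura relation now gives $\eta_rW=0$, and Lemma 3.1(iii) applies. ∎

Now let $N$ be prime to $6$. Using (1.2), define

$$\Theta:\mathbb Q/\mathbb Z\oplus\bigoplus_{p\mid N}C_p\to H^2(\Gamma_N,\mathbb Q/\mathbb Z)$$

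by placing $t\Phi_p+\chi_p$ on each edge of the cube in the direction $p$. This is a cocycle. Indeed $(\alpha_q-\beta_q)\chi_p=0$, while $(\alpha_q-\beta_q)\Phi_p$ comes from $\Delta(pz)\Delta(qz)/\Delta(z)\Delta(pqz)$, which is symmetric in $p$ and $q$. Restriction to $\Gamma_p$ reads off the edge at the origin, in $H^2(\Gamma_p,\mathbb Q/\mathbb Z)=U(p)/\langle\psi\rangle$.

We claim that the kernel of this restriction is $\Theta(\bigoplus_{r\ne p}C_r)$. Following [Hu] and [MRV], we adjoin one prime $r$ at a time, with $\Gamma_{Mr}=\Gamma_M*_{\Gamma'}\Gamma_M$ and $M>1$. By the congruence subgroup property [S1], the characters of $\Gamma'$ form the group $C_r\oplus\langle\psi\rangle$. Likewise, the characters of order prime to $r$ of the principal congruence subgroup $\Gamma_M(r)$ are multiples of $\psi$.

The group $SL_2(\mathbb F_r)$ is perfect with trivial Schur multiplier. So by Hochschild–Serre, the kernel of restriction in $H^2(-,\mathbb Q/\mathbb Z)$ from $\Gamma_M$ to $\Gamma_M(r)$ is an $r$-group. The kernel of restriction to $\Gamma'$ is also killed by the index $r+1$, so it is zero. By Mayer–Vietoris, a class that vanishes on one copy of $\Gamma_M$ vanishes on both, and comes from $C_r$. The claim follows.

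Take $p$ to be the smallest prime factor of $N$. The claim and Proposition 3.2 show that $\Theta$ is onto. The claim also shows that a class vanishing on every $\Gamma_p$ is zero. So Lemma 3.1(i) gives the kernel of $\Theta$.

Put
$$T_N=\Big(\bigoplus_{p\mid N}\mathbb Z/(p-1)\Big)\Big/\Big\langle\big(\tfrac{p-1}2\big)_{p\mid N}\Big\rangle\quad(N\text{ odd}),\qquad T_N=\bigoplus_{p\mid N}\mathbb Z/(p-1)\quad(N\text{ even}).$$
The cases $2\mid N$ and $3\mid N$ are covered by [MRV, Theorem A], so we have

**Theorem 3.3**

For every square-free $N$ with at least two prime factors,
$$H_2(\Gamma_N,\mathbb Z)\cong\mathbb Z\oplus T_N.$$
If $N$ is prime to $6$, then $\Theta$ is onto, and its kernel is generated by $(\frac1{24},(\lambda_p)_p)$. ∎

## §4. CALCULATION AT PRIMES LARGER THAN 3

Let $\ell>3$ and $p\equiv\pm1\pmod\ell$, and let $m$ be the $\ell$-part of $p^2-1$. We consider triples $(\delta,M,S)$ in which $p\mid\delta M$ and all other primes are banal. Such a triple has *type* $\varepsilon=0$ if $\ell$ divides the number $\mu$ of (2.1), and type $\varepsilon=1$ otherwise. Moving $p$ between $\delta$ and $M$ changes the type, and interchanges definite and indefinite.

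In this section $V$ denotes the Eisenstein part. In the indefinite case, $V^\pm$ are the eigenspaces of complex conjugation. We have three relations.

**(A)** Let $\delta$ be definite, and let $(\delta',M')$ be obtained by moving $p$. Eisenstein parts at levels prime to $p$ vanish, so (DR) or (CD) at $p$ becomes
$$0\to V_\delta(M)\to V_{\delta'}(M')\to V^0_\delta(M)\to0.$$

**(B)** For $\delta$ definite and $\ell\ne r\in S$, we have $H^i_S(V_\delta)\cong H^{i-1}_{S-r}(V^+_{\delta r})$.

**(C)** For $\delta$ indefinite and $\ell\neq r\in S$, we have $H^i_S(V^-_\delta)\cong H^{i-1}_{S-r}(V^0_{\delta r})$.

To prove (B) and (C), note that the Frobenius $\varphi$ at $r$ acts on the constituents $1$ and $\omega^{-1}$ by $1$ and $r$, and that $r^2\not\equiv1 \pmod \ell$. Its two generalized eigenspaces project isomorphically onto $V^+$ and $V^-$, as one checks on constituents.

In (CD) the first eigenspace is $Q$, so (2.2) gives (B). In (DR), pass to the second eigenspace. There $W_0$ vanishes and $1-\varphi^2$ is invertible. So $(x,y)\mapsto\alpha_rx-\beta_ry$ is injective with cokernel $V^0_{\delta r}$, which gives (C).

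**Proposition 4.1**

Let $(\delta,M,S)$ have type $\varepsilon$, and let $0\le i<|S|$.

(i) If $\delta$ is definite, then $H^i_S(V^0_\delta)$ is $\mathbb Z/m$ for $i\equiv\varepsilon\pmod2$, and zero otherwise. The same holds for $V_\delta$, except that $H^0_S(V_\delta)=0$.

(ii) If $\delta$ is indefinite, then $H^i_S(V^+_\delta)$ is $\mathbb Z/m$ for $i\not\equiv\varepsilon\pmod2$, and zero otherwise. The same holds for $V^-_\delta$, except that $H^0_S(V^-_\delta)=0$.

**Proof:** We use induction on $i$, for all triples at once. Part (i) follows from (2.1) and (2.2) when $i=0$, and from (2.1) and (B) when $i>0$. The assertion about $V^-$ follows from (C), unless $i=0$ and $S=\{\ell\}$. That case is settled in the last step.

Let $\delta'$ be indefinite of type $\varepsilon$. By (A) there is an exact sequence, in which $\delta$ has type $1-\varepsilon$:

$$H^{i-1}_S(V^0_\delta)\to H^i_S(V_\delta)\to H^i_S(V_{\delta'})\to H^i_S(V^0_\delta)\to H^{i+1}_S(V_\delta).$$

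If $i\equiv\varepsilon$, the second and fourth terms vanish, and so does the middle one.

Suppose that $i\not\equiv\varepsilon$ and $|S|\ge i+2$. The first term vanishes by (i). The last vanishes by (B) and the case just treated. So the middle term is $\mathbb Z/m$ if $i=0$. If $i>0$, it has order $m^2$ and at most two generators. Removing the known summand $H^i_S(V^-_{\delta'})$ leaves $\mathbb Z/m$.

Suppose finally that $i\not\equiv\varepsilon$ and $|S|=i+1$. The middle term still has order at most $m^2$, and at most $m$ if $i=0$. Choose a new banal prime $r$. By (1.1) and induction, $H^i_{S\cup r}(V^+_{\delta'})\cong\mathbb Z/m$ injects into $H^i_S(V^+_{\delta'})^2$. So $H^i_S(V^+_{\delta'})$ has an element of order $m$. The bound on the order now gives (ii). ∎

**Theorem 4.2**

Let $N$ be square-free with $s\ge2$ prime factors, and let $\ell>3$ be prime. If $\ell$ divides none of the numbers $p^2-1$ with $p\mid N$, then $H^*(\Gamma_N,\mathbb Z)$ has no $\ell$-torsion.

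Suppose that $\ell$ divides $p^2-1$ for exactly one $p\mid N$, and let $m$ be the $\ell$-part of $p^2-1$. Then the $\ell$-primary torsion of $H^k(\Gamma_N,\mathbb Z)$ is

$$\begin{cases}\mathbb Z/m&\text{if }p\equiv1\ (\ell)\text{ and }k=3;\\ (\mathbb Z/m)^2&\text{if }p\equiv1\ (\ell),\ k\text{ is odd, and }5\le k\le s+1;\\ \mathbb Z/m&\text{if }p\equiv-1\ (\ell)\text{ and }k=4\le s+1;\\ (\mathbb Z/m)^2&\text{if }p\equiv-1\ (\ell),\ k\text{ is even, and }6\le k\le s+1;\\0&\text{otherwise.}\end{cases}$$

The ranks are given by (1.4).

**Proof:** Take $\ell$-parts, and let $S$ be the set of primes dividing $N$. By (1.2) we need $H^{k-2}_S(U)$ modulo its divisible part. The group $H^s_S(U)$ is divisible, so only the degrees $i<s$ matter.

In those degrees Theorem 2.4 allows us to replace $J$ by its Eisenstein part, which vanishes at banal levels. The first assertion then follows from Lemma 1.3.

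For the second, $H^i_S(J)=H^{i-1}_{S-p}(V_1,p)$. This is given by Proposition 4.1(ii), with $\varepsilon=1$ if $p\equiv1$ and $\varepsilon=0$ if $p\equiv-1$. By Lemma 1.3, $H^i_S(U)=H^i_S(J)$ for $i\ne1,2$, and we have an exact sequence

$$0\to H^1_S(J)\to H^1_S(U)\to\Lambda\oplus\mathbb Z_\ell/(p+1)\to H^2_S(J)\to H^2_S(U)\to0.$$

By Theorem 3.3, the image of $H^1_S(U)$ is exactly $\Lambda$. So for $p\equiv1$ the torsion is unchanged. For $p\equiv-1$ and $s\ge3$, the group $H^2_S(J)\cong(\mathbb Z/m)^2$ is divided by a cyclic subgroup of order $m$, leaving $\mathbb Z/m$. ∎

## §5. CALCULATION OF THE COHOMOLOGY FOR TWO PRIMES

Let $\Gamma=\Gamma_{pq}$ with $p,q>3$. Coefficients are integral unless shown. We have $H_1(\Gamma)=\mathbb Z/12$ by [S1]. So (1.4) and Theorem 3.3 give the cohomology in degrees at most $3$.

Let $Y=\Gamma\backslash(\mathbb H\times\mathcal T_p\times\mathcal T_q)$, where $\mathbb H$ is the upper half plane, and let $f:B\Gamma\to Y$ be the natural map. The space $Y$ is assembled over a square from the open modular curves $Y_0(d)$. So it has no cohomology in degree $1$ or above degree $3$, and $\chi(Y)=2-2g$.

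The stabilizers are cyclic of order $2$, $4$ or $6$. Let $Y_4$ and $Y_6$ be the loci where the order is $4$ and $6$. The elliptic points of order $2$ on $Y_0(d)$ correspond to the roots of $x^2+1$ modulo $d$. Hence $Y_4$ is a product with one factor for each of $p$ and $q$. The factor is $S^1$ if the prime is $1$ modulo $4$, and $S^0$ otherwise. The same description holds for $Y_6$, modulo $3$.

The character $\psi$ is injective on every stabilizer. So its Bockstein $v\in H^2(\Gamma)$, which has order $12$, identifies the sheaves $R^{2i}f_*\mathbb Z$, $i\geq1$, with a single quotient $\mathcal F$ of $\mathbb Z/12$. The odd direct images vanish. Thus multiplication by $v$ is an isomorphism $H^k(\Gamma)\to H^{k+2}(\Gamma)$ for $k\ge4$, and these groups are killed by $12$.

The Leray spectral sequence gives two exact sequences, and $v$ maps the first to the second:

$$H^2(\Gamma)\to H^0(\mathcal F)\to H^3(Y)\to H^3(\Gamma)\xrightarrow{\kappa}H^1(\mathcal F)\to0,\tag{5.1}$$

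$$0\to H^2(\mathcal F)\to H^4(\Gamma)\to H^0(\mathcal F)\to H^3(\mathcal F)\to H^5(\Gamma)\to H^1(\mathcal F)\to0.\tag{5.2}$$

At the prime $3$, $\mathcal F$ is the constant sheaf $\mathbb F_3$ on $Y_6$. So the $3$-parts of $H^4(\Gamma)$ and $H^5(\Gamma)$ are $H^{\rm even}(Y_6,\mathbb F_3)$ and $H^1(Y_6,\mathbb F_3)$.

From now on we localize at $2$. There is an extension $0\to\mathbb F_2|_{Y_4}\to\mathcal F\to\mathbb F_2\to0$. It gives $H^1(\mathcal F)=H^1(Y_4,\mathbb F_2)$ and $H^3(\mathcal F)=H^3(Y)/2$.

Put $A=H^3(\Gamma)$. Comparing (5.1) with (5.2), we find $H^5(\Gamma)\cong A/2\ker\kappa$. Set
$$a=\dim A[2],\qquad b=\dim H^1(Y_4,\mathbb F_2)-\dim\kappa(A[2]).$$
Then $2H^5(\Gamma)\cong A/(\ker\kappa+A[2])$ has dimension $b$. Counting orders in (5.2), we obtain

$$H^5(\Gamma)\cong(\mathbb Z/4)^b\oplus(\mathbb Z/2)^{2g+a-b},\qquad\log_2|H^4(\Gamma)|=2+a+b+\chi(Y_4).\tag{5.3}$$

Next we count the generators of $H^4(\Gamma)$. The powers of $v$ split $Rf_*\mathbb F_2$ into even shifts of its truncation $\tau_{\le1}$. Restriction from $\mathbb Z/4$ to $\mathbb Z/2$ is zero on $H^1(-,\mathbb F_2)$. Hence $R^1f_*\mathbb F_2$ is the direct sum of $\mathbb F_2|_{Y_4}$ and the extension by zero of $\mathbb F_2$ from the complement. Therefore
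$$\dim H^4(\Gamma,\mathbb F_2)=\dim H^2(\Gamma,\mathbb F_2)+\dim H^3(Y,Y_4;\mathbb F_2).$$
The first term on the right is $2+a$.

Let $h=\dim H^2(Y,\mathbb F_2)$, and let $d$ be the dimension of the cokernel of $H^2(Y,\mathbb F_2)\to H^2(Y_4,\mathbb F_2)$. Subtract $\dim H^5(\Gamma)[2]=2g+a$, and use $\chi(Y)=2-2g$. This gives

$$\dim H^4(\Gamma)/2=1+h+d.\tag{5.4}$$

To find $b$, $h$ and $d$, we evaluate $\Theta$ on tori. The centralizer of a stabilizer $\langle\iota\rangle$ of order $4$ is the norm one group of $\mathbb Z[i,1/pq]$.

The cocycle $(\Phi_p,\Phi_q)$ represents $\pm12e$, where $e$ is the Euler class of $\Gamma\subset SL_2(\mathbb R)$. This is because $\Delta$ trivializes the twelfth power of the Hodge bundle at each vertex of the square. The centralizer fixes a point of $\mathbb H$, so $e$ is torsion on it. Hence $\Theta(t,0,0)$ vanishes on its $2$-cycles.

If $p=\pi_p\bar\pi_p$ splits in $\mathbb Z[i]$, then $\gamma_p=\pi_p/\bar\pi_p$ translates a line of $\mathcal T_p$ by two edges. It represents the circle of $Y_4$ in the direction $p$. Let $\gamma$ be an element of the centralizer that is a unit at $p$. The two edges have opposite orientations and correspond to the two eigenlines of $\gamma$ modulo $p$. So the contribution of $\chi_p$ to the value on the torus $\gamma\wedge\gamma_p$ is
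$$\pm2\chi_p(\gamma\bmod\pi_p).$$
On a torus whose two generators are units at $p$, the contribution of $\chi_p$ is zero.

Take $\gamma=\iota$, and identify the torsion of $A$ with $(C_p\oplus C_q)/\langle(\lambda_p,\lambda_q)\rangle$. We see that $\kappa(\chi_p,\chi_q)$ has the value $\chi_p(-1)$ on the circles in the direction $p$, and similarly for $q$. There are now three cases.

*Suppose $p\equiv q\equiv3\pmod4$.* Then $Y_4$ consists of four points, $a=1$, and $b=d=0$. The group $H^2(Y,\mathbb F_2)$ consists of the cocycles $(x_1,x_2,y_1,y_2)$ of order at most $2$ that kill the elements of finite order. By Theorem 3.3 their entries lie in $E_p$ and $E_q$.

By Lemma 3.1(i), $E_p[2]=\langle\lambda_p,6\psi\rangle$. Since $\lambda_p(-1)\ne0$, each entry is $0$ or $6\psi$. The cocycle condition imposes one relation, so $h=3$.

*Suppose $p\equiv1$ and $q\equiv3\pmod4$.* Then $Y_4$ consists of two circles, and $d=0$. The group $A[2]$ is generated by $(\lambda_p,0)$, which $\kappa$ kills. So $a=1$ and $b=2$.

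Conjugation by $\operatorname{diag}(q,1)$ interchanges the circles. It preserves $e$ and multiplies $v$ by $q\equiv-1\pmod4$. Hence $e$ and $v$ generate $H^0(\mathcal F)\cong\mathbb Z/4\oplus\mathbb Z/2$. By (5.1), $H^3(Y)=\ker\kappa$. So $h=1+\dim(\ker\kappa)[2]=2$.

*Suppose $p\equiv q\equiv1\pmod4$.* Then $Y_4$ is a torus. The group $A[2]$ is generated by $(\lambda_p,0)$ and a pair of quartic characters, so $a=2$. A quartic character modulo $p$ kills $-1$ exactly when $p\equiv1\pmod 8$. So $b=2$ if $p\equiv q\equiv1\pmod8$, and $b=1$ otherwise. Here $v$ generates $H^0(\mathcal F)$, so again $H^3(Y)=\ker\kappa$, and $h=1+b$.

A class $\Theta(t,\chi_p,\chi_q)$ of order $2$ has $(2\chi_p,2\chi_q)=j(\lambda_p,\lambda_q)$ for some $j$. Since $\gamma_q=q/\bar\pi_q^{\,2}$, its value on $\gamma_p\wedge\gamma_q$ is $j(\lambda_p(q)+\lambda_q(p))$. This vanishes by quadratic reciprocity, so $d=1$.

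A finite abelian group killed by $4$ is determined by its order and its number of generators. So (5.3) and (5.4) complete the calculation.

**Theorem 5.5**

Let $p,q>3$ be distinct primes. Put $\Gamma=SL_2(\mathbb Z[1/pq])$ and $g=\dim S_2(\Gamma_0(pq))^{\rm new}$. Then

$$H^1(\Gamma,\mathbb Z)=0,\qquad H^2(\Gamma,\mathbb Z)\cong\mathbb Z\oplus\mathbb Z/12,\qquad H^3(\Gamma,\mathbb Z)\cong\mathbb Z^{2g}\oplus\frac{\mathbb Z/(p-1)\oplus\mathbb Z/(q-1)}{\langle(\frac{p-1}2,\frac{q-1}2)\rangle}.$$

For $i\ge2$, the groups $H^{2i}(\Gamma,\mathbb Z)$ and $H^{2i+1}(\Gamma,\mathbb Z)$ are killed by $12$. Their $2$-primary parts are

| | $H^{2i}$ | $H^{2i+1}$ |
|---|---|---|
| $p\equiv q\equiv3\pmod4$ | $(\mathbb Z/4)^3\oplus\mathbb Z/2$ | $(\mathbb Z/2)^{2g+1}$ |
| $p\not\equiv q\pmod4$ | $(\mathbb Z/4)^2\oplus\mathbb Z/2$ | $(\mathbb Z/4)^2\oplus(\mathbb Z/2)^{2g-1}$ |
| $p\equiv q\equiv1\pmod4$, not both $1\pmod8$ | $\mathbb Z/4\oplus(\mathbb Z/2)^3$ | $\mathbb Z/4\oplus(\mathbb Z/2)^{2g+1}$ |
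| $p\equiv q\equiv1\pmod8$ | $\mathbb Z/4\oplus(\mathbb Z/2)^4$ | $(\mathbb Z/4)^2\oplus(\mathbb Z/2)^{2g}$ |

and their $3$-primary parts are

| | $H^{2i}$ | $H^{2i+1}$ |
|---|---|---|
| $p\equiv q\equiv2\pmod3$ | $(\mathbb Z/3)^4$ | $0$ |
| otherwise | $(\mathbb Z/3)^2$ | $(\mathbb Z/3)^2$ |

∎

*Remarks*:

Bui and Ellis [BE] computed the homology by machine for most $N\le50$. Hutchinson [Hu] found $H_2(\Gamma_N,\mathbb Z)$ when $6\mid N$. Mirzaii, Ramos and Verissimo [MRV] extended this to all $N$ divisible by one of $2,3,5,7,13$; see [APRV] for other rings. The spectral sequence of §1 is well known. It appears in [CV], and Picinini [P] uses it to bound ranks.

The closest predecessor of Proposition 3.2 is Ribet's determination [R3] of the odd part of the kernel of $J_0(p)^2\times J_0(q)^2\to J_0(pq)$. Ling [L] studied its $2$-part. Csirik [C] described the kernel of the Eisenstein ideal on $J_0(p)$, which is closely related to Lemma 3.1.

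For $|S|=1$, Theorem 2.4 is Ihara's lemma; see [R1] for modular curves and [DT], [MS] for Shimura curves. The auxiliary prime at which Frobenius is a complex conjugation, and the interplay of (CD) with (DR), are borrowed from Ribet's proof of level lowering [R2].

For $s\ge3$, we have not determined the torsion in degrees at least $4$ at the primes $2$ and $3$, or at primes dividing two of the numbers $p^2-1$. Above the virtual cohomological dimension $s+1$, the $3$-torsion is known from work of Naffah (see [AN] and [RW]). For $s=2$, we have not treated $N=2q$ or $N=3q$ in degrees at least $4$.
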